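# HEAPABLE SEQUENCES AND SUBSEQUENCES: SIMPLER PROOFS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byers, Heeringa, Mitzenmacher and Zervas proved that, with high probability, a random permutation of $n$ numbers has a heapable subsequence of length $(1-o(1))n$, and that one can be found online. We give a short proof that uses only Chebyshev's inequality. It assigns a range of values to each node of a fixed tree and fills the tree level by level. The proof also gives more: the heap can be taken to be *complete*, for which the earlier bound was $\Omega(n)$.

We also simplify the proof of the other principal theorem of that paper, that complete heapability is NP-hard. Our reduction uses a single gadget of fifteen numbers.

## 1. Introduction

An increasing subsequence is a path in which each number is later and larger than its predecessor. Byers, Heeringa, Mitzenmacher and Zervas [4] asked what happens when the path may branch. They call a sequence *heapable* if its terms can be attached, in order of arrival, to a growing binary tree so that no child is smaller than its parent. Thus $2,6,3,4$ is heapable, while $2,6,4,3$ is not. Their motivation came from hiring: candidates arrive one at a time, and each new employee must report to a stronger one who is already in place.

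Two of their questions concern us here.

- How much of a random sequence can be placed in a heap, if each decision is made on arrival?
- How hard is it to decide whether a whole sequence can be placed in a complete heap?

Their answers are that almost all of a random sequence can be placed, and that the decision problem is NP-hard. We prove both from first principles.

**1.1. Overview of Results.** We start with sequences. In Section 3 we show that complete heapability is NP-complete, even for permutations, which is Theorem 2 of [4]. The original reduction needs a prologue and an epilogue with ten parts in all, because each gadget sends three elements to other regions of the heap, and those regions must be shaped to receive them. In our reduction no element can leave its gadget. A gadget only decides which of its elements are its leaves, and one decreasing sequence tests all these decisions.

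Section 4, which can be read independently, treats the main theorem on subsequences (Theorem 4 of [4]) and its online and relative ranking versions (Corollaries 1 and 2 there). We show that a complete binary tree with $n-O(n^{4/5}\log n)$ nodes can be filled online with high probability, even from relative rankings. This implies those three results, as well as the $\Omega(n)$ bound for complete heaps in Theorem 5 of [4]. It also determines the leading term of the length of the longest completely heapable subsequence, which was left open in [4] and which we have not found in later work.

**1.2. Previous Work.** The only earlier proofs of these theorems that we know are the original ones. The argument for subsequences seeds a heap with an increasing subsequence of length $\Omega(\sqrt n)$. It then extends the heap greedily, using patience sorting and an upper bound on decreasing subsequences, and repeats the construction at a second scale. The online version also requires an online algorithm for increasing subsequences. We use none of these tools.

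Istrate and Bonchiş [7] studied the number of heaps needed to hold an entire random permutation. Basdevant, Gerin, Gouéré and Singh [2] showed, using an interacting particle system, that its expectation is logarithmic; see also [3]. These results do not control the shape of the heaps. Chandrasekaran et al. [5] give parameterized algorithms for the longest heapable subsequence.

We borrow several ideas from [4]. The first is *banding*, in which a level of the tree accepts only values from a prescribed range. In [4] different levels have disjoint ranges, so each level rejects a constant fraction or more of the elements it sees. Our change is to use many narrow bands within each level and to shift them by one from each level to the next. The use of an initial sample as a guide in the relative ranking model is also from [4]. So is the framing of a reduction by a prologue and an epilogue whose positions are forced by decreasing runs.

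Our reduction passes through the problem of covering points by one interval from each of several pairs. Such "rainbow" problems were studied by Arkin et al. [1], and we claim no novelty for the hardness of this one. We include a proof, so that the only hardness result we assume is the NP-completeness of satisfiability for formulas in conjunctive normal form [6].

## 2. Definitions

Given a sequence $x_1,\dots,x_n$ of real numbers, we say that $x_j$ is *eligible* for $x_i$ if $j>i$ and $x_j\ge x_i$. A *heap* on the sequence is a binary tree whose nodes are its terms and in which every child is eligible for its parent. The root is on level $0$. A binary tree is *complete* if every level but the last is full and the last is filled from the left. It is *perfect* if the last level is full too. A sequence is *heapable* if it has a heap, and *completely heapable* if it has a complete heap.

We use the three random models of [4]. In the *uniform model* the terms are independent and uniform on $(0,1)$. In the *permutation model* they form a uniformly random permutation of $1,\dots,n$. In the *relative ranking model* they form such a permutation, but we learn only how each term compares with the earlier ones. An *online* algorithm knows $n$, and irrevocably places or discards each term when it arrives.

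*With high probability* means with probability $1-o(1)$. Logarithms are to base $2$. For a multiset $S$, we write $\#_\theta(S)$ for the number of its members that exceed $\theta$.

## 3. Heapable Sequences

We reduce satisfiability to complete heapability. The gadget chooses one of two intervals, and the rest of the sequence checks that the chosen intervals cover a given set of points.

**3.1. Preliminaries.** For integers $r<0<a<b<c<d$, the *gadget* for the pair of intervals $[a,b),[c,d)$ is the sequence
$$r,\ \underbrace{a,\dots,a}_{8},\ c,\ d,\ d,\ b,\ d,\ b .$$
Its *baseline* is the multiset $Z=\{a,a,a,b,b,d,d,d\}$. Lowering one $b$ to $a$, or one $d$ to $c$, gives
$$Z_{[a,b)}=\{a,a,a,a,b,d,d,d\},\qquad Z_{[c,d)}=\{a,a,a,b,b,c,d,d\}.$$
For either interval $I$, therefore,
$$\#_\theta(Z_I)=\#_\theta(Z)-\mathbf 1[\theta\in I]. \tag{1}$$

**Claim 1.** *For either interval $I$, the gadget has a perfect heap whose leaves are $Z_I$. Conversely, if $S$ is the multiset of leaves of any perfect heap on the gadget, then for one of the two intervals $I$ we have $\#_\theta(S)\ge\#_\theta(Z_I)$ for all $\theta$.*

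*Proof.* Name the last six terms $c,d_1,d_2,b_1,d_3,b_2$. Put $r$ at the root and the first two $a$'s below it. Using the remaining $a$'s in order, level by level, complete the heap in either of the following ways, where children are shown in parentheses:
$$a(a,a),\quad a(a,a),\quad c(d_1,d_2),\quad b_1(d_3,b_2);$$
$$a(a,a),\quad a(a,c),\quad a(b_1,b_2),\quad d_1(d_2,d_3).$$
The leaves are $Z_{[a,b)}$ and $Z_{[c,d)}$, respectively.

In any perfect heap $r$ is the root, so all eight leaves are at least $a$. Each of $d_2,d_3,b_2$ has fewer than two eligible terms and so is a leaf. If $d_1$ is a leaf too, then $S$ contains $b,d,d,d$, and we take $I=[a,b)$. Otherwise the children of $d_1$ are $d_2$ and $d_3$. This leaves only one possible child for each of $c$ and $b_1$, so both are leaves. Then $S$ contains $b,b,c,d,d$, and we take $I=[c,d)$. $\square$

**3.2. The Reduction.**

**Theorem 1.** *Complete heapability is NP-complete, even for permutations.*

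*Proof.* A heap is a certificate, so the problem is in NP. For hardness, take a formula in conjunctive normal form with no empty clause. By adding the clause $v\vee\neg v$ for each variable $v$, we may assume that every literal occurs.

**Intervals.** Number the clauses and the occurrences of literals with the even integers $2,4,6,\dots$, listing the occurrences of each literal consecutively. Call these numbers *marks*. The *span* of a run of consecutive marks $p,\dots,p'$ is the interval $[p,p'+1)$. Form the following pairs of intervals.

- For each variable $v$, pair the span of the occurrences of $v$ with the span of the occurrences of $\neg v$.
- For each occurrence, pair the span of its own mark with the span of its clause's mark.

Since marks are even, each pair has the form $[a,b),[c,d)$ with $0<a<b<c<d$. Add dummy pairs of this form to the right of all marks, until the number of pairs is a power of two, $m=2^k$. A *cover* is a choice of one interval from each pair such that every mark lies in a chosen interval.

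**Claim 2.** *The formula is satisfiable if and only if there is a cover.*

*Proof.* Given a satisfying assignment, let each variable choose the span of its true literal. Let true occurrences choose their clauses, and let false occurrences choose themselves. This covers every mark.

Given a cover, make true the literals chosen by the variables. Each clause was chosen by one of its occurrences. The mark of that occurrence must then be covered by its variable's choice, so the occurrence is true. $\square$

**The sequence.** Let $Z^*$ be the multiset union of the baselines of the $m$ pairs. For each mark $p$, the interval $[p,p+1)$ belongs to some pair, so $p+1$ occurs in $Z^*$. Obtain $T$ from $Z^*$ by lowering one copy of $p+1$ to $p$, for each mark $p$. Then $|T|=8m$, and for every integer $\theta$,
$$\#_\theta(T)=\#_\theta(Z^*)-\mathbf 1[\theta\text{ is a mark}]. \tag{2}$$

Split $-(2m-1),\dots,-1$ into consecutive blocks $D_0,\dots,D_k$ of sizes $1,2,\dots,2^k$, and write each block in decreasing order. Let $D_k$ be $r_1>\dots>r_m$. Our sequence $x$ consists of three parts:

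1. the *prologue* $D_0,\dots,D_{k-1}$;
2. the gadgets $G_1,\dots,G_m$ of the $m$ pairs, where $G_i$ has first term $r_i$;
3. the *epilogue* $e_1>\dots>e_{16m}$, where $e_i=t_i+\frac1{i+1}$ and $t_1\ge\dots\ge t_{16m}$ lists each member of $T$ twice.

This is computable in polynomial time. The length of $x$ is $32m-1$, so a complete heap on $x$ is perfect, with levels $0,\dots,k+4$.

**Claim 3.** *In a complete heap on $x$, the epilogue fills the bottom level. When that level is removed, the subtree rooted at $r_i$ is a perfect heap on $G_i$.*

*Proof.* No term is eligible for an epilogue term, so the $16m$ epilogue terms are the $16m$ leaves.

The first term of $x$ is the root. For $j\ge1$, the parent of a term of $D_j$ must lie in $D_0,\dots,D_{j-1}$, since all other earlier terms are larger. By induction on $j$, then, $D_j$ fills level $j$. In particular $r_1,\dots,r_m$ fill level $k$.

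After the bottom level is removed, the subtree at $r_i$ has fifteen nodes, none of them earlier than $r_i$. So the subtree at $r_m$ uses exactly the terms of $G_m$. The subtree at $r_{m-1}$ must then use exactly the terms of $G_{m-1}$, and so on. $\square$

It remains to show that $x$ is completely heapable exactly when there is a cover. For a choice of one interval from each pair, let $\kappa(\theta)$ be the number of chosen intervals that contain $\theta$.

Suppose $x$ has a complete heap, and let $S$ be the multiset on level $k+3$. For an integer $\theta$, each member of $S$ exceeding $\theta$ has two children $e_i$ with $t_i>\theta$. Hence $\#_\theta(S)\le\#_\theta(T)$. By Claims 3 and 1 and equation (1), there is a choice of intervals with $\#_\theta(S)\ge\#_\theta(Z^*)-\kappa(\theta)$ for all $\theta$. Comparing with (2) gives $\kappa(p)\ge1$ for every mark $p$, so this choice is a cover.

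Conversely, given a cover, put $D_j$ on level $j$ for each $j\le k$. Below each $r_i$, arrange $G_i$ as in Claim 1 according to its chosen interval. By (1) and (2), the multiset $S$ on level $k+3$ satisfies
$$\#_\theta(S)=\#_\theta(Z^*)-\kappa(\theta)\le\#_\theta(T)$$
for every integer $\theta$. So the $\ell$th largest member of $S$ is at most the $\ell$th largest member of $T$, and it can take $e_{2\ell-1}$ and $e_{2\ell}$ as its children. This completes the heap.

Finally, replace the terms of $x$ by their ranks, treating the earlier of two equal terms as the smaller. Eligibility is unchanged, and the result is a permutation. $\square$

## 4. Heapable Subsequences

We now turn to random sequences, beginning with the uniform model. The plan is to divide $(0,1)$ into equal bands and to assign a band to every node, so that each child has a higher band than its parent. If a level is spread evenly over almost all of the bands, then almost any arriving number is useful to it. For example, with two bands per level, the first four levels receive the bands
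$$0\quad\big|\quad 1,2\quad\big|\quad 2,2,3,3\quad\big|\quad 3,3,3,3,4,4,4,4 .$$
The shift costs one band per level. This is negligible when the number of bands is much larger than the height of the tree.

**Theorem 2.** *There is a constant $C$ such that the following holds for all large $n$ and all $1\le N\le n-Cn^{4/5}\log n$. In the uniform model, an online algorithm builds a complete heap with $N$ nodes with probability at least $1-n^{-1/5}$. In particular, the longest heapable subsequence has length $(1-o(1))n$ with high probability.*

*Proof.* Set
$$h=\lfloor\log n\rfloor,\qquad K=\lceil n^{1/5}\rceil,\qquad B=K+h,\qquad s=\lceil n^{3/5}\rceil .$$
Divide $(0,1)$ into $B$ equal intervals, the *bands*, numbered $0,\dots,B-1$ in increasing order.

The complete binary tree with $N$ nodes has at most $h+1$ levels. Let level $j$ have $n_j$ nodes, numbered $0,\dots,n_j-1$ from the left. Assign to node $i$ of level $j$ the band
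$$j+\lfloor Ki/n_j\rfloor .$$
Each band is assigned to at most $\lceil n_j/K\rceil$ nodes of level $j$. The parent of node $i$ is node $\lfloor i/2\rfloor$ of level $j-1$. Since $n_j\le2n_{j-1}$, we have $\lfloor i/2\rfloor/n_{j-1}\le i/n_j$, so the parent has a strictly lower band than the child.

The algorithm fills the levels in order. For level $j$ it reads the next
$$u_j=B\big(\lceil n_j/K\rceil+s\big)$$
terms. It places each of them in a vacant node of level $j$ assigned to that term's band, and discards the term if there is no such node. If the level still has a vacancy afterwards, the algorithm stops and fails. Every placed child is later and larger than its parent, so the result is a heap. For suitable $C$ the input is long enough, because
$$\sum_j u_j\le N+\frac{hN}{K}+B(h+1)(s+1)=N+O(n^{4/5}\log n). \tag{3}$$

Let $X_{j,\beta}$ count the terms in band $\beta$ among the $u_j$ terms allotted to level $j$. It is binomial, with mean $u_j/B=\lceil n_j/K\rceil+s$ and variance at most $u_j/B$. The algorithm can fail only if some $X_{j,\beta}$ is more than $s$ below its mean. By Chebyshev's inequality,
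$$\Pr[\text{failure}]\le\frac1{s^2}\sum_{j,\beta}\operatorname{Var}X_{j,\beta}\le\frac n{s^2}\le n^{-1/5}. \tag{4}$$
$\square$

**4.1. The case of relative rankings.** When values are hidden, we read the bands off an initial sample. Only the variance calculation changes.

**Corollary 1.** *With a larger constant $C$, Theorem 2 holds in the relative ranking model, and hence in the permutation model, with failure probability at most $n^{-1/5}+1/\log n$.*

*Proof.* Let $q=\lceil n^{3/5}\log n\rceil$. Set aside the first $Bq-1$ terms as guides. They divide the line into $Bq$ gaps, which we group into $B$ bands of $q$ consecutive gaps each. The band of any later term is determined by comparisons with the guides, so we can run the same algorithm on the remaining terms. There are $O(n^{4/5}\log n)$ guides, so by (3) the input is again long enough.

By symmetry, a later term is equally likely to lie in each gap. It therefore lies in band $\beta$ with probability $1/B$, and the mean of $X_{j,\beta}$ is unchanged. Given that it lies there, it splits one gap of that band in two, and any other later term lies in band $\beta$ with probability $(q+1)/(Bq+1)$. The covariance of the two indicators is thus
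$$\frac1B\left(\frac{q+1}{Bq+1}-\frac1B\right)=\frac{B-1}{B^2(Bq+1)}\le\frac1{B^2q}.$$
Hence $\operatorname{Var}X_{j,\beta}\le u_j/B+u_j^2/(B^2q)$, and the first inequality of (4) gives
$$\Pr[\text{failure}]\le\frac1{s^2}\left(n+\frac{n^2}{Bq}\right)\le n^{-1/5}+\frac1{\log n}. \qquad\square$$

## 5. Open Problems

Several questions remain.

- How many terms of a random permutation must be discarded? Every term earlier or smaller than the root is lost, and the expected number of terms whose position and rank are both at most $\epsilon\sqrt n$ is at most $\epsilon^2$. So a loss of order $\sqrt n$ is unavoidable. We have not optimized the exponent $4/5$. What is the right exponent for complete heaps, offline and online?
- Which organization charts, other than complete binary trees, can be filled from $(1+o(1))$ times as many candidates as they have positions?
- Is finding the longest heapable subsequence NP-hard? This question from [4] is not answered by our reduction, which depends on the prescribed shape of the tree.
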